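\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Cantor{\mathbb C}
\newcommand\real{\mathbb R}
\newcommand\nat{\mathbb N}
\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\diff{\smallsetminus}

\title{Kantorovich Duality and Non-Perfect Probability Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kantorovich duality holds for all bounded measurable costs as soon as one
  of the two marginals is perfect, by a theorem of Ramachandran and
  R\"uschendorf. We show that this assumption is not necessary: it can be
  weakened to one that is satisfied by Lebesgue measure on a Bernstein set.
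  The proof rests on a minimax argument, which yields a form of duality that
  is valid on all probability spaces. We also show that the assumption cannot
  be dropped. There are two subspaces of the real line, with Borel
  probability measures, and a closed subset of their product whose
  characteristic map has primal value $0$ and dual value $1$. No axiom beyond
  ZFC is used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{coupling} of two probability spaces $(X,\A,\mu)$ and $(Y,\B,\nu)$ is
a measure on $\A\otimes\B$ with marginals $\mu$ and $\nu$. Given a bounded
measurable map $c\colon X\times Y\to\real$, optimal transport compares the
\emph{primal value} and the \emph{dual value}
\[
  S(c)\eqdef\sup_\pi\int c\,d\pi,
  \qquad
  I(c)\eqdef\inf_{f,g}\Bigl(\int f\,d\mu+\int g\,d\nu\Bigr).
\]
Here $\pi$ ranges over the couplings, and $f$, $g$ over the real-valued
integrable maps such that $c(x,y)\leq f(x)+g(y)$ for all $x$ and $y$. Always
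$S(c)\leq I(c)$, and \emph{duality} is the statement that $S(c)=I(c)$.
(Changing the sign of $c$ gives the formulation with minimal costs.) On Polish
spaces, duality for characteristic maps of closed sets goes back to Strassen
\cite{Strassen}, and Kellerer proved it for all bounded Borel costs
\cite{Kellerer}. Ramachandran and R\"uschendorf removed the topology: it is
enough that one of the two spaces be perfect \cite{RR95}. Calling
$(X,\A,\mu)$ a \emph{duality space} if duality holds for every $(Y,\B,\nu)$
and every bounded measurable $c$, their theorem says that perfect spaces are
duality spaces.

This leaves two questions. The first is whether every duality space is
perfect. Ramachandran and R\"uschendorf derived perfectness from duality
combined with further requirements, such as stability of the transport problem
under enlargement of the space \cite{RR96,RR00}. The second is whether
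duality can fail at all. That is listed as an open problem in
\cite[p.~355]{RR00}, and again by Rigo \cite{Rigo}, who proved duality without
perfectness under continuity or semicontinuity assumptions on $c$. We are not
aware of later progress on either question.

We answer both. In Section~\ref{sec:main} we show that every \emph{nearly
perfect} space is a duality space. This contains the theorem of \cite{RR95},
and applies to some non-perfect spaces. The proof needs general preliminaries
(Section~\ref{sec:prelim}), a dichotomy for Borel relations
(Section~\ref{sec:graphs}), and a minimax lemma
(Section~\ref{sec:capacities}). The same lemma handles costs that are
semicontinuous in one variable, in Section~\ref{sec:lsc}. In
Section~\ref{sec:gap} we show that duality can fail, already for the
characteristic map of a closed set on separable metric spaces. As
consequences, Strassen's description of the stochastic ordering fails on such
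spaces, and perfectness cannot be removed from the Skorohod representation
theorem of Berti, Pratelli and Rigo \cite{BPR}.

The minimax argument resembles one in Goubault-Larrecq's work on probabilistic
powerdomains of quasi-continuous domains \cite[Lemma~4.1]{GL}. His lemma is a
duality theorem for a marginal of finite support, and its proof asks nothing
of the underlying space. Our lemma shares that last feature.

\section{Preliminaries}
\label{sec:prelim}

Our background references are \cite{Fremlin} for measure theory and
\cite{Kechris} for descriptive set theory. Throughout, $(X,\A,\mu)$ and
$(Y,\B,\nu)$ are probability spaces, and $X\times Y$ has the $\sigma$-algebra
$\A\otimes\B$. We write $f\oplus g$ for the map $(x,y)\mapsto f(x)+g(y)$,
$\chi_E$ for the characteristic map of $E$, $E^y$ for the section
$\{x\mid(x,y)\in E\}$, $p[\mu]$ for an image measure, and $\mu_{|A}$ for the
measure $\mu(A\cap\_)$. A measure is \emph{carried} by a measurable set if it
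vanishes on the complement. A function from the measurable rectangles to
$[0,\infty[$ extends to a measure as soon as it is countably additive on
rectangles.

We let $\Cantor$ be the Cantor group $(\mathbb Z/2\mathbb Z)^\nat$, and
$\lambda$ be its Haar probability measure. Countably many elements of $\A$ can
always be written as inverse images of Borel sets under a single measurable
map from $X$ to $\Cantor$. Hence every measurable $E\subseteq X\times Y$ is of
the form $(p\times q)^{-1}(E')$, where $p\colon X\to\Cantor$ and
$q\colon Y\to\Cantor$ are measurable and $E'$ is Borel.

A \emph{hull} of a subset $Z$ of a probability space is a measurable superset
whose measure is the outer measure of $Z$. A measurable property that holds on
$Z$ holds almost everywhere on any hull of $Z$. The set $Z$ is \emph{thick} if
its outer measure is $1$. A probability measure $m$ then has a \emph{trace} on
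$Z$, which gives measure $m(A)$ to $A\cap Z$.

The space $(X,\A,\mu)$ is \emph{perfect} if for every measurable map $p$ from
$X$ to a Polish space, there is a Borel set $H\subseteq p(X)$ such that
$p[\mu](H)=1$.

A \emph{plan} for $(\mu,\nu)$ is a finite measure on $X\times Y$ whose
marginals are absolutely continuous with respect to $\mu$ and $\nu$. It is a
\emph{subcoupling} if its marginals are below $\mu$ and $\nu$. Every
subcoupling $\pi$ is below a coupling: if its mass $t$ is less than $1$ and
its marginals are $\mu'$ and $\nu'$, add
$\frac1{1-t}(\mu-\mu')\otimes(\nu-\nu')$.

\begin{lemma}
  \label{lemma:trim}
  Let $\pi$ be a plan, whose marginals have densities $u$ and $v$. There is a
  measurable map $w\colon X\times Y\to{]0,1]}$ such that $w\pi$ is below a
  coupling, and
  $\int(1-w)\,d\pi\leq\int(u-1)^+d\mu+\int(v-1)^+d\nu$.
\end{lemma}
\begin{proof}
  We take $u$ and $v$ finite everywhere, and
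  $w(x,y)\eqdef1/\max(1,u(x),v(y))$. Then $w\pi$ is a subcoupling. Moreover,
  $1-w\leq(1-1/\max(1,u))\oplus(1-1/\max(1,v))$, and the integral of the
  right-hand side with respect to $\pi$ is the announced bound.
\end{proof}

A measurable set $E\subseteq X\times Y$ is \emph{polar} if it is null for
every coupling. By Lemma~\ref{lemma:trim}, it is then null for every plan.
The set $E$ is \emph{marginally null} if
$E\subseteq(A\times Y)\cup(X\times B)$ for some null sets $A\in\A$ and
$B\in\B$. Both notions depend only on the null sets of $\mu$ and $\nu$, and
both are stable under countable unions. Marginally null sets are polar. On
Polish spaces the converse is a theorem of Kellerer \cite{Kellerer}, see also
\cite[Proposition~2.1]{BGMS}.

\begin{theorem}[Kellerer]
  \label{thm:kellerer}
  If $\mu$ and $\nu$ are Borel probability measures on Polish spaces, then
  every polar Borel set is marginally null.
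\end{theorem}

\section{Graphs and diffuse plans}
\label{sec:graphs}

In this section, $K$ and $L$ are compact metrizable spaces, with Borel
probability measures $m$ and $m'$. A \emph{graph} is a set of the form
$\{(f(t),t)\mid t\in L\}$, where $f\colon L\to K$ is Borel.

Every plan $\pi$ for $(m,m')$ disintegrates as
$\int\pi_t\otimes\delta_t\,dm'(t)$, where $(\pi_t)_{t\in L}$ is a Borel family
of finite measures on $K$. We call $\pi$ \emph{diffuse} if all the measures
$\pi_t$ can be taken atomless. The Borel set
$\{(s,t)\mid\pi_t(\{s\})>0\}$ has countable sections, so it is covered by
countably many graphs, by the Lusin--Novikov theorem
\cite[18.10]{Kechris}. Therefore every plan is the sum of a diffuse plan and
of a plan carried by countably many graphs.

The Cantor scheme in the next proof is the usual one for open relations on
analytic sets \cite{Feng}. Burgess and Mauldin extracted perfect sets of
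orthogonal measures in a similar spirit \cite{BM}.

\begin{lemma}
  \label{lemma:dichotomy}
  Let $E$ be a Borel subset of $K\times L$ that carries no non-zero diffuse
  plan. Then $E$ is included in the union of a marginally null set and of
  countably many graphs.
\end{lemma}
\begin{proof}
  Let $\mathcal M$ be the set of subcouplings carried by $E$. This is a Borel
  subset of the compact metrizable space of subprobability measures on
  $K\times L$, with the weak topology. By assumption, each element of
  $\mathcal M$ is carried by countably many graphs.

  We claim that $\mathcal M$ is separable for the total variation norm.
  Otherwise, there is an $\epsilon>0$ such that $\mathcal M$ is not
  \emph{small}, where a small set is a countable union of sets of norm
  diameter at most $\epsilon$. Let $\varphi$ be a continuous map from
  $\nat^\nat$ onto $\mathcal M$, with its weak topology. Let $O$ be the union
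  of the open sets whose images under $\varphi$ are small. By the Lindel\"of
  property, $\varphi(O)$ is small, so the closed set $P\eqdef\nat^\nat\diff O$
  is non-empty.

  If an open set $V$ meets $P$, then $\varphi(V\cap P)$ has norm diameter
  larger than $\epsilon$, since otherwise $\varphi(V)$ would be small. The
  norm is weakly lower semicontinuous. Hence $V$ contains two clopen sets
  $V_0$ and $V_1$, of arbitrarily small diameter, which both meet $P$, and
  such that $\|\varphi(z_0)-\varphi(z_1)\|>\epsilon$ for all $z_0\in V_0$ and
  $z_1\in V_1$. Iterating, we obtain a weakly continuous map $z\mapsto\pi^z$
  from $\Cantor$ to $\mathcal M$ such that $\|\pi^z-\pi^{z'}\|>\epsilon$
  whenever $z\neq z'$.

  The average $\int\pi^z\,d\lambda(z)$ is in $\mathcal M$, so it is carried by
  the union of the graphs of countably many Borel maps $f_n$. The same union
  carries $\pi^z$ for almost all $z$, hence for uncountably many. Every
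  subcoupling carried by that union is absolutely continuous with respect to
  the finite Borel measure
  $\rho\eqdef\sum_n2^{-n}\langle f_n,\mathrm{id}\rangle[m']$. This contradicts
  the separability of $L^1(\rho)$, and proves the claim.

  Some countable union $G$ of graphs carries every element of a countable
  norm-dense subset of $\mathcal M$, hence every element of $\mathcal M$. The
  restriction of any coupling to $E\diff G$ is in $\mathcal M$, and is
  therefore zero. By Theorem~\ref{thm:kellerer}, $E\diff G$ is marginally
  null.
\end{proof}

\section{Capacities}
\label{sec:capacities}

We return to arbitrary probability spaces. The \emph{capacity} of a measurable
set $E\subseteq X\times Y$ is
\[
  \tau(E)\eqdef\inf\{\mu(A)+\nu(B)\mid A\in\A,\ B\in\B,\
  E\subseteq(A\times Y)\cup(X\times B)\}.
\]

\begin{lemma}
  \label{lemma:tau}
  $I(\chi_E)=\tau(E)$, and that number is $0$ if and only if $E$ is marginally
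  null.
\end{lemma}
\begin{proof}
  Characteristic maps show that $I(\chi_E)\leq\tau(E)$. Conversely, let
  $\chi_E\leq f\oplus g$. Then $\inf f+\inf g\geq0$, so by moving a constant
  from one map to the other we may assume $f,g\geq0$. For every
  $t\in{]0,1[}$, $E$ is covered by $\{f>t\}\times Y$ and
  $X\times\{g\geq1-t\}$. Integrating over $t$ gives
  $\tau(E)\leq\int f\,d\mu+\int g\,d\nu$.

  If $\tau(E)=0$, we pick covers $(A_n,B_n)$ with
  $\mu(A_n)+\nu(B_n)\leq2^{-n}$. The null sets $\limsup A_n$ and
  $\limsup B_n$ then form a cover. The converse is clear.
\end{proof}

Suppose for a moment that $\nu=\sum_ya_y\delta_y$ has finite support, and that
the sections $E^y$ are finite and non-empty. Then $\tau(E)=1$ says that the
set function $\kappa(A)\eqdef\sum_{E^y\subseteq A}a_y$ is below $\mu$.
Lemma~4.1 of \cite{GL} deduces from this inequality, for valuations on any
topological space, that some mixture of selections from the sets $E^y$ is
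below $\mu$. Its proof notes that every convex combination of constraints can
be met by a pure strategy. The minimax theorem then meets finitely many
constraints at once, and the finite intersection property meets all of them.

Our proof has the same three steps, with the players exchanged. The constraints
are now indexed by plans, and the compact set of strategies consists of pairs
$(f,g)$. Working with plans that are not couplings is reminiscent of the
relaxed transport problem of \cite{BLS}. We need von Neumann's minimax theorem
\cite{vN} in the following form.
\begin{quote}
  $(\dagger)$ Let $M$ be a compact convex subset of $\real^n$, and
  $s\in\real$. If for every probability vector $\alpha$ there is a $z\in M$
  such that $\sum_i\alpha_iz_i\leq s$, then some $z\in M$ satisfies
  $z_i\leq s$ for every $i$.
\end{quote}
Indeed, a hyperplane that strictly separated $M$ from ${]-\infty,s]}^n$ would
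provide a vector $\alpha$ violating the assumption.

\begin{lemma}
  \label{lemma:minimax}
  For all probability spaces $(X,\A,\mu)$ and $(Y,\B,\nu)$, and every
  measurable map $c\colon X\times Y\to[0,1]$, there are measurable maps
  $f\colon X\to[0,1]$ and $g\colon Y\to[0,1]$ such that
  $\int f\,d\mu+\int g\,d\nu=S(c)$ and $\{c>f\oplus g\}$ is polar.
\end{lemma}
\begin{proof}
  Let $\mathcal K$ be the set of pairs
  $(f,g)\in L^\infty(\mu)\times L^\infty(\nu)$ with $0\leq f,g\leq1$. It is
  convex and weak$^*$ compact. For a plan $\pi$ whose marginals have densities
  $u$ and $v$, let
  \begin{align*}
    \Phi_\pi(f,g)
    &\eqdef\int(c-f\oplus g)\,d\pi+\int f\,d\mu+\int g\,d\nu\\
    &=\int c\,d\pi+\int f\,(1-u)\,d\mu+\int g\,(1-v)\,d\nu.
  \end{align*}
  This is affine in $\pi$, and affine and weak$^*$ continuous in $(f,g)$.
  Hence the set
  $C_\pi\eqdef\{(f,g)\in\mathcal K\mid\Phi_\pi(f,g)\leq S(c)\}$ is closed.

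  We first check that $C_\pi$ is non-empty. Let $f$ and $g$ be the
  characteristic maps of $\{u>1\}$ and $\{v>1\}$, and let $w$ be as in
  Lemma~\ref{lemma:trim}. Since $0\leq c\leq1$,
  \[
    \Phi_\pi(f,g)\leq\int c\,d\pi-\int(1-w)\,d\pi\leq\int cw\,d\pi\leq S(c).
  \]

  Next, let $\pi_1,\ldots,\pi_n$ be plans, and let $M$ be the image of
  $\mathcal K$ under $\langle\Phi_{\pi_1},\ldots,\Phi_{\pi_n}\rangle$. Every
  convex combination $\sum_i\alpha_i\pi_i$ is a plan, so the previous
  paragraph shows that $(\dagger)$ applies with $s=S(c)$. Therefore
  $\bigcap_{i=1}^nC_{\pi_i}$ is non-empty.

  By compactness, some pair $(f,g)$ lies in every $C_\pi$. We choose
  representatives with values in $[0,1]$, and we let
  $E\eqdef\{c>f\oplus g\}$. For every coupling $\pi$ and every $t\geq0$,
  $t\pi_{|E}$ is a plan, so
  \[
    t\int_E(c-f\oplus g)\,d\pi+\int f\,d\mu+\int g\,d\nu\leq S(c).
  \]
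  Letting $t$ tend to infinity shows that $\pi(E)=0$, so $E$ is polar. Taking
  $t=0$ shows that $\int f\,d\mu+\int g\,d\nu\leq S(c)$. The reverse
  inequality holds because $c\leq f\oplus g$ almost everywhere for every
  coupling.
\end{proof}

Thus duality always holds if the dual constraint may be violated on a polar
set. The question becomes whether polar sets can be removed.

\begin{corollary}
  \label{corl:criterion}
  For any two probability spaces, the following are equivalent.
  \begin{enumerate}
  \item $S(c)=I(c)$ for every bounded measurable $c$.
  \item Every polar set is marginally null.
  \end{enumerate}
  When they hold, the infimum that defines $I(c)$ is attained.
\end{corollary}
\begin{proof}
  If (1) holds and $E$ is polar, then $I(\chi_E)=S(\chi_E)=0$, and
  Lemma~\ref{lemma:tau} applies. Assume (2). After an affine change, $c$ takes
  its values in $[0,1]$. With $f$ and $g$ as in Lemma~\ref{lemma:minimax},
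  $\{c>f\oplus g\}$ is covered by $A\times Y$ and $X\times B$, for some null
  sets $A$ and $B$. We reset $f$ to $1$ on $A$, and $g$ to $1$ on $B$. The
  integrals do not change, and now $c\leq f\oplus g$ everywhere.
\end{proof}

Duality then extends to the measurable costs that lie between two sums of
integrable maps, which is the setting of \cite{Rigo}. To see this, we may
assume $0\leq c\leq a\oplus b$, with $a,b\geq0$ integrable. Then
$c\leq\min(c,2n)+(a-n)^+\oplus(b-n)^+$, and the integral of the last term
tends to $0$.

\section{The main theorem}
\label{sec:main}

Perfectness asks that $p(X)$ fill a Borel set of full measure. We allow it to
miss a part of that set, provided the missing part contains no copy of the
Cantor space.

\begin{definition}
  A probability space $(X,\A,\mu)$ is \emph{nearly perfect} if for every
  measurable map $p$ from $X$ to a Polish space, there is a Borel set $H$ with
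  $p[\mu](H)=1$ such that every Borel subset of $H\diff p(X)$ is countable.
\end{definition}

\begin{theorem}
  \label{thm:main}
  Every nearly perfect probability space is a duality space, and the dual
  value of every bounded measurable cost is attained.
\end{theorem}

Let $(X,\A,\mu)$ be nearly perfect and $(Y,\B,\nu)$ be arbitrary. By
Corollary~\ref{corl:criterion}, we have to show that polar sets are marginally
null. We begin by pulling back diffuse plans.

\begin{lemma}
  \label{lemma:lift}
  Let $p\colon X\to K$ and $q\colon Y\to L$ be measurable maps to compact
  metrizable spaces. Every diffuse plan $\pi$ for $(p[\mu],q[\nu])$ is the
  image under $p\times q$ of a plan for $(\mu,\nu)$.
\end{lemma}
\begin{proof}
  Let $(\pi_t)_{t\in L}$ be a disintegration of $\pi$ into atomless measures.
  For each $A\in\A$, let $e_A\colon K\to[0,1]$ be a Borel map such that
  $e_A\circ p$ is the conditional expectation of $\chi_A$ given $p$. We put
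  \[
    \tilde\pi(A\times B)\eqdef\int_B\int_Ke_A\,d\pi_{q(y)}\,d\nu(y).
  \]
  This does not depend on the version of $e_A$, because the first marginal of
  $\pi$ is absolutely continuous with respect to $p[\mu]$.

  To verify countable additivity, let $A_0\times B_0$ be the disjoint union of
  rectangles $A_i\times B_i$, $i\geq1$. There is a measurable map
  $r\colon X\to\Cantor$ such that, with $p'\eqdef\langle p,r\rangle$, each
  $A_i$ is equal to $p'^{-1}(A'_i)$ for some Borel set
  $A'_i\subseteq K\times\Cantor$. Let $(m_s)_{s\in K}$ be a regular
  conditional distribution of $r$ given $p$. On $(K\times\Cantor)\times Y$, we
  consider the measure
  \[
    \pi'\eqdef\int_Y\int_K(\delta_s\otimes m_s)\otimes\delta_y
    \;d\pi_{q(y)}(s)\,d\nu(y).
  \]
  Then $\pi'(A'_i\times B_i)=\tilde\pi(A_i\times B_i)$ for every $i$, and the
  first marginal of $\pi'$ is absolutely continuous with respect to $p'[\mu]$.

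  Let $Z$ be the measurable set on which $\chi_{A'_0\times B_0}$ and
  $\sum_{i\geq1}\chi_{A'_i\times B_i}$ differ. It is disjoint from
  $p'(X)\times Y$. Let $H$ be the Borel set that near perfectness associates
  with $p'$, so that $H\times Y$ carries $\pi'$. For every $y$, $Z^y\cap H$ is
  a Borel subset of $H\diff p'(X)$, hence is countable. Its projection onto
  $K$ is therefore null for the atomless measure $\pi_{q(y)}$. It follows that
  $\pi'(Z)=0$, whence
  $\tilde\pi(A_0\times B_0)=\sum_{i\geq1}\tilde\pi(A_i\times B_i)$.

  So $\tilde\pi$ extends to a finite measure. It vanishes on $A\times B$ when
  $A$ or $B$ is null, so it is a plan. Its image under $p\times q$ agrees with
  $\pi$ on rectangles.
\end{proof}

From now on, we fix a polar set $E$. We write it as $(p\times q)^{-1}(E')$,
where $p\colon X\to\Cantor$ and $q\colon Y\to\Cantor$ are measurable and $E'$
is Borel.

A set $A\in\A$ is a \emph{relative atom} if, for every $A'\in\A$, there is a
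Borel set $\widehat{A'}\subseteq\Cantor$ such that $A\cap A'$ and
$A\cap p^{-1}(\widehat{A'})$ differ by a null set. We take a maximal family of
pairwise disjoint, non-null relative atoms. It is countable, and we let $X_0$
be the complement of its union. It is enough to show that
$E\cap(X_0\times Y)$ is marginally null, and that $E\cap(A\times Y)$ is
marginally null for every relative atom $A$.

\begin{lemma}
  \label{lemma:atomless}
  $E\cap(X_0\times Y)$ is marginally null.
\end{lemma}
\begin{proof}
  We may assume $\mu(X_0)>0$. Since $X_0$ contains no non-null relative atom,
  Maharam's lemma \cite[331B]{Fremlin} applies. It says, in particular, that
  every measurable $A\subseteq X_0$ has a measurable subset $A'$ such that
  $p[\mu_{|A'}]=\frac12p[\mu_{|A}]$. By repeated halving, we obtain the digits
  of a measurable map $r\colon X\to\Cantor$ such that
  $\langle p,r\rangle[\mu_{|X_0}]=p[\mu_{|X_0}]\otimes\lambda$.

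  Let $\pi$ be a plan for $(p[\mu_{|X_0}],q[\nu])$ that is carried by $E'$,
  with disintegration $(\pi_t)_t$. The atomless measures $\pi_t\otimes\lambda$
  define a diffuse plan for $(\langle p,r\rangle[\mu],q[\nu])$. By
  Lemma~\ref{lemma:lift}, that is the image of a plan for $(\mu,\nu)$. The
  latter is carried by $E$ and has the same mass as $\pi$. Since $E$ is polar,
  $\pi=0$.

  Theorem~\ref{thm:kellerer}, applied after normalizing $p[\mu_{|X_0}]$, now
  shows that $E'$ is marginally null for $(p[\mu_{|X_0}],q[\nu])$. We conclude
  by taking inverse images.
\end{proof}

The next lemma does not use near perfectness.

\begin{lemma}
  \label{lemma:graph}
  Let $A$ be a relative atom, $D\in\B$, and $f\colon Y\to\Cantor$ be
  measurable. If $G\eqdef\{(x,y)\in A\times D\mid p(x)=f(y)\}$ is polar, then
  it is marginally null.
\end{lemma}
\begin{proof}
  For each null set $N\in\A$, let
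  $Y_N\eqdef\{y\in D\mid f(y)\in p(A\diff N)\}$. These sets decrease as $N$
  grows. The infimum of their outer measures is therefore attained at some
  $N_0$, namely at the union of a minimizing sequence. Let $D_0\subseteq D$ be
  a hull of $Y_{N_0}$. It is also a hull of $Y_N$, for every null set
  $N\supseteq N_0$.

  By Lebesgue decomposition, there is a Borel set $Z\subseteq\Cantor$ such
  that $A\cap p^{-1}(Z)$ is null and such that, with
  $D_1\eqdef D_0\diff f^{-1}(Z)$, $f[\nu_{|D_1}]$ is absolutely continuous
  with respect to $p[\mu_{|A}]$. We have
  \[
    G\subseteq\bigl((N_0\cup(A\cap p^{-1}(Z)))\times Y\bigr)\cup(X\times D_1),
  \]
  so it suffices to show that $\nu(D_1)=0$.

  For $A'\in\A$ and $B\in\B$, we put
  $\pi(A'\times B)\eqdef\nu(B\cap D_1\cap f^{-1}(\widehat{A'}))$. This is well
  defined, since $\widehat{A'}$ is unique up to a $p[\mu_{|A}]$-null set.

  Let $A_0\times B_0$ be the disjoint union of rectangles $A_i\times B_i$,
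  $i\geq1$. We choose a null set $N\supseteq N_0$ outside which $A\cap A_i$
  and $A\cap p^{-1}(\widehat{A_i})$ agree, for every $i$. For each
  $y\in Y_N$, there is an $x\in A\diff N$ with $p(x)=f(y)$. Evaluating the
  characteristic maps of our rectangles at $(x,y)$, we obtain
  \[
    \chi_{\widehat{A_0}}(f(y))\,\chi_{B_0}(y)
    =\sum_{i\geq1}\chi_{\widehat{A_i}}(f(y))\,\chi_{B_i}(y).
  \]
  This is a measurable property of $y$ that holds on $Y_N$, so it holds almost
  everywhere on $D_0$. Integrating over $D_1$ shows that $\pi$ is countably
  additive.

  Hence $\pi$ extends to a measure of mass $\nu(D_1)$, carried by
  $A\times D_1$. It is a plan, since we can take $\widehat{A'}=\emptyset$ when
  $A'$ is null. When $A'=p^{-1}(H)$, we can take $\widehat{A'}=H$, so the
  image of $\pi$ under $p\times\mathrm{id}$ is
  $\langle f,\mathrm{id}\rangle[\nu_{|D_1}]$. Therefore $\pi$ is carried by
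  $G$. Since $G$ is polar, $\nu(D_1)=0$.
\end{proof}

\begin{lemma}
  \label{lemma:atom}
  For every relative atom $A$, $E\cap(A\times Y)$ is marginally null.
\end{lemma}
\begin{proof}
  Since $E$ is polar, Lemma~\ref{lemma:lift} shows that $E'$ carries no
  non-zero diffuse plan for $(p[\mu],q[\nu])$. By
  Lemma~\ref{lemma:dichotomy}, $E'$ is covered by a marginally null set and by
  the graphs of countably many Borel maps $f_n$. Let
  $D_n\eqdef\{y\in Y\mid(f_n(q(y)),q(y))\in E'\}$. Up to a marginally null
  set, $E\cap(A\times Y)$ is the union of the sets
  $\{(x,y)\in A\times D_n\mid p(x)=f_n(q(y))\}$. Each of them is included in
  $E$, hence is polar, and is marginally null by Lemma~\ref{lemma:graph}.
\end{proof}

Lemmas~\ref{lemma:atomless} and~\ref{lemma:atom} together show that $E$ is
marginally null, and Theorem~\ref{thm:main} is proved. \qed

\medskip

A \emph{Bernstein set} is a subset $X$ of $[0,1]$ such that neither $X$ nor
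its complement contains an uncountable Borel set \cite[8.24]{Kechris}. Such a
set is thick for Lebesgue measure.

\begin{corollary}
  \label{corl:bernstein}
  Every Bernstein set $X$, with the trace $\mu$ of Lebesgue measure on its
  Borel sets, is a duality space that is not perfect.
\end{corollary}
\begin{proof}
  The Borel subsets of $[0,1]$ that are included in $X$ are countable, so the
  inclusion map shows that $X$ is not perfect.

  Let $p$ be a measurable map from $X$ to a Polish space. It extends to a
  Borel map $\bar p$ on $[0,1]$ \cite[12.2]{Kechris}. The image of $\bar p$ is
  analytic, so it contains a Borel set $H$ with $p[\mu](H)=1$. If $Z$ is a
  Borel subset of $H\diff p(X)$, then $\bar p^{-1}(Z)$ is a Borel set disjoint
  from $X$. It is therefore countable, and so is its image $Z$. Hence $X$ is
  nearly perfect, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The case of semicontinuous costs}
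\label{sec:lsc}

Lemma~\ref{lemma:minimax} is also useful when neither space is nearly perfect,
since only one polar set needs to be examined for a given cost. On metric
spaces with $\mu$ separable, Rigo proved that $S(c)=I(c)$ when $c$ is jointly
lower semicontinuous, and when $c$ is bounded and continuous in $x$
\cite{Rigo}. For bounded costs and separable $X$, the following contains both
statements.

\begin{corollary}
  \label{corl:lsc}
  Let $X$ be a second-countable space with its Borel $\sigma$-algebra, and
  $(Y,\B,\nu)$ be arbitrary. If $c$ is bounded and measurable, and $c(\_,y)$
  is lower semicontinuous for every $y\in Y$, then $S(c)=I(c)$.
\end{corollary}
\begin{proof}
  We may assume $0\leq c\leq1$. Let $f$ and $g$ be given by
  Lemma~\ref{lemma:minimax}, and $E\eqdef\{c>f\oplus g\}$. As in
  Corollary~\ref{corl:criterion}, it suffices to show that the polar set $E$
  is marginally null.

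  We enumerate as $(A_n)_n$ the sets $U\cap\{f<t\}$, where $U$ ranges over a
  countable base and $t$ over the rationals. If $(x,y)\in E$, then
  $f(x)<t<c(x,y)-g(y)$ for some rational $t$, and $c(\_,y)-g(y)>t$ on some
  basic neighborhood of $x$. Hence $x\in A_n\subseteq E^y$ for some $n$.

  The sets $B_n\eqdef\{y\mid\mu(A_n\diff E^y)=0\}$ are measurable, and we have
  just seen that $E\subseteq\bigcup_nA_n\times B_n$. By Fubini's theorem,
  $\mu(A_n)\nu(B_n)\leq(\mu\otimes\nu)(E)=0$. So each rectangle
  $A_n\times B_n$ is marginally null.
\end{proof}

\section{The primal and dual values may differ}
\label{sec:gap}

A natural attempt at a counterexample is to take two disjoint thick subsets
$X$ and $Y$ of $[0,1]$, and the diagonal. No coupling charges it. But its
trace on $X\times Y$ is empty, so the dual value drops to $0$ as well. We will
instead build a relation that is as large as possible for the dual problem.
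Each related pair of points reveals a quantity that cannot be measurable, and
neither point reveals it alone.

Our first lemma is a variant of Grzegorek's construction of universally null
sets \cite{Grzegorek}, and rests on Sierpi\'nski's observation that
well-orderings conflict with Fubini's theorem.

\begin{lemma}
  \label{lemma:theta}
  There are a thick subset $T$ of $\Cantor$ and a map
  $\theta\colon T\to\Cantor$ with the following property. Let $(\Omega,\rho)$
  be a finite measure space, and $\sigma\colon\Omega\to T$ be such that
  $\sigma$ and $\theta\circ\sigma$ are measurable as maps to $\Cantor$. If
  $\sigma[\rho]$ is absolutely continuous with respect to $\lambda$, then
  $\rho=0$.
\end{lemma}
\begin{proof}
  Let $\mathfrak n$ be the least cardinality of a subset of $\Cantor$ of
  positive outer measure. We take such a set of cardinality $\mathfrak n$, and
  we let $T$ be the union of its translates by the sequences of finite
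  support. Then $T$ is thick, by the zero-one law, and still has cardinality
  $\mathfrak n$. We enumerate it without repetition as
  $(s_\alpha)_{\alpha<\mathfrak n}$.

  There is a Borel set $N\subseteq\Cantor\times\Cantor$ whose sections $N^t$
  are all null, and such that every null set is included in some $N^t$. To
  obtain it, take a universal $G_\delta$ set and empty its non-null sections;
  this keeps it Borel, since the measure of a section is a Borel function of
  $t$. For each $\alpha<\mathfrak n$, the set
  $\{s_\beta\mid\beta\leq\alpha\}$ has cardinality less than $\mathfrak n$, so
  it is null. We choose $\theta(s_\alpha)$ so that $N^{\theta(s_\alpha)}$
  contains it.

  Given $\Omega$, $\rho$ and $\sigma$ as in the statement, we consider the
  measurable set
  \[
    R\eqdef\{(\omega,\omega')\in\Omega\times\Omega\mid
    (\sigma(\omega),\theta(\sigma(\omega')))\in N\}.
  \]
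  For fixed $\omega'$, the set of those $\omega$ with $(\omega,\omega')\in R$
  is $\sigma^{-1}(N^{\theta(\sigma(\omega'))})$, which is $\rho$-null. Now fix
  $\omega$, with $\sigma(\omega)=s_\alpha$. If $(\omega,\omega')\notin R$,
  then $\sigma(\omega')=s_\beta$ for some $\beta<\alpha$, so $\omega'$ lies in
  the $\rho$-null set $\sigma^{-1}(N^{\theta(s_\alpha)})$. By Fubini's
  theorem, $(\rho\otimes\rho)(R)$ is equal both to $0$ and to
  $\rho(\Omega)^2$.
\end{proof}

We also need the classical fact that there is a map
$a\colon\Cantor\to\Cantor$ whose graph meets every Borel subset of
$\Cantor^2$ of positive measure. There are continuum many such sets, and the
first projection of each has the cardinality of the continuum. So we may pick
a point in each of them, by transfinite induction, with pairwise distinct
first coordinates. We extend the resulting partial map arbitrarily.

We now define two subspaces of $\Cantor^3$:
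\begin{align*}
  X&\eqdef\{(s,r,a(r))\mid s\in T,\ r\in\Cantor\},\\
  Y&\eqdef\{(s,r,a(r)+\theta(s))\mid s\in T,\ r\in\Cantor\}.
\end{align*}
Let $F$ be the set of pairs $(x,y)\in X\times Y$ such that $x_1=y_1$ and
$x_2=y_2$. It is closed in $X\times Y$, and is the graph of a bijection
$\psi\colon X\to Y$.

\begin{lemma}
  \label{lemma:cover}
  Let $A$ and $B$ be Borel subsets of $\Cantor^3$ with
  $\lambda^3(A)+\lambda^3(B)<1$. There is a pair $(x,y)\in F$ such that
  $x\notin A$ and $y\notin B$.
\end{lemma}
\begin{proof}
  Let $A_s,B_s\subseteq\Cantor^2$ be the sections at first coordinate $s$. By
  Fubini's theorem, the Borel set of those $s$ such that
  $\lambda^2(A_s)+\lambda^2(B_s)<1$ has positive measure. Hence it contains a
  point $s$ of $T$. Since $\lambda^2$ is invariant under translations, the
  Borel set
  \[
    \{(r,u)\in\Cantor^2\mid(r,u)\notin A_s\text{ and }
    (r,u+\theta(s))\notin B_s\}
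  \]
  has positive measure, so it contains a point $(r,a(r))$. We take
  $x\eqdef(s,r,a(r))$ and $y\eqdef\psi(x)$.
\end{proof}

Taking $B$, or $A$, to be empty shows that $X$ and $Y$ are thick. We equip
them with their Borel $\sigma$-algebras and with the traces $\mu$ and $\nu$ of
$\lambda^3$. Since $\Cantor^3$ embeds in $\real$, they are homeomorphic to
subspaces of the real line.

\begin{theorem}
  \label{thm:gap}
  The closed set $F$ satisfies $S(\chi_F)=0$ and $I(\chi_F)=1$. In particular,
  there are probability spaces that are not duality spaces.
\end{theorem}
\begin{proof}
  Lemma~\ref{lemma:cover} says that $\tau(F)=1$, so $I(\chi_F)=1$ by
  Lemma~\ref{lemma:tau}.

  Let $\pi$ be a coupling. We apply Lemma~\ref{lemma:theta} to
  $\Omega\eqdef F$, to the restriction $\rho$ of $\pi$ to $F$, and to
  $\sigma(x,y)\eqdef x_1$. The map $\sigma$ is continuous, and
  $\sigma[\rho]\leq\lambda$. On $F$, we have $\theta(\sigma(x,y))=y_3-x_3$, so
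  $\theta\circ\sigma$ is continuous as well. Therefore $\pi(F)=0$.
\end{proof}

Completing $\mu$ and $\nu$ changes nothing, since it does not change
$\tau(F)$. The cost $\chi_F$ is jointly upper semicontinuous, so lower
semicontinuity cannot be replaced by upper semicontinuity in
Corollary~\ref{corl:lsc}. In the language of minimal costs, duality fails for
the lower semicontinuous cost $1-\chi_F$. The example also shows that the
lemma of \cite{GL} recalled in Section~\ref{sec:capacities} does not extend
from finitely supported marginals to arbitrary ones, even when the sets $E^y$
are singletons and $E$ is closed.

\begin{corollary}
  There are a separable metrizable space with a closed partial ordering, and
  two Borel probability measures on it, such that $\mu(U)\leq\nu(U)$ for every
  upwards-closed Borel set $U$, although every coupling gives measure $0$ to
  the graph of the ordering.
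\end{corollary}
\begin{proof}
  We order the topological sum of $X$ and $Y$ so that the only strict
  inequalities are $x<\psi(x)$, $x\in X$. If $U$ is upwards-closed, then $F$
  is covered by $(X\diff U)\times Y$ and $X\times(U\cap Y)$. Hence
  $1-\mu(U)+\nu(U)\geq\tau(F)=1$. Every coupling is carried by $X\times Y$,
  where the graph of the ordering is $F$.
\end{proof}

For our last application, let $(Z,d)$ be a metric space with $d\leq1$, and
$\mathcal G$ be a countably generated $\sigma$-algebra on $Z$ such that $d$ is
$\mathcal G\otimes\mathcal G$-measurable. Let $\mu_n$, $n\geq0$, be
probability measures on $\mathcal G$, and let $\Delta_n$ be the supremum of
$|\int h\,d\mu_n-\int h\,d\mu_0|$ over the universally measurable,
$1$-Lipschitz maps $h\colon Z\to[-1,1]$. When $\mu_n$ is perfect for $n>0$,
Berti, Pratelli and Rigo \cite{BPR} proved that $\Delta_n$ tends to $0$ if and
only if there are random variables $\xi_n$ with laws $\mu_n$ such that
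$d(\xi_n,\xi_0)$ tends to $0$ in probability.

\begin{corollary}
  Without perfectness, it may happen that $\Delta_n\leq1/n$ for every
  $n\geq1$, while $d=1$ almost everywhere for every coupling of $\mu_0$ and
  $\mu_n$.
\end{corollary}
\begin{proof}
  Let $Z$ be the sum of $X$ and of copies $Y_n$ of $Y$, $n\geq1$, with the
  Borel $\sigma$-algebra $\mathcal G$ of the topological sum. Let $\mu_0$ be
  $\mu$, and $\mu_n$ be the copy of $\nu$ on $Y_n$. We give height $0$ to the
  points of $X$ and height $1/n$ to those of $Y_n$. The distance between two
  points is the absolute difference of their heights if their first two
  coordinates agree, and is $1$ otherwise. This is a measurable metric. By
  Theorem~\ref{thm:gap}, $d=1$ almost everywhere for every coupling of $\mu_0$
  and $\mu_n$.

  Let $h$ be as in the definition of $\Delta_n$, with restrictions $f$ to $X$
  and $g$ to $Y_n$. Then $|f-g\circ\psi|\leq1/n$. For every $t$, $F$ is
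  covered by $\{f\leq t\}\times Y$ and $X\times\{g+1/n>t\}$. Since
  $\tau(F)=1$, we obtain $\mu(\{f>t\})\leq\nu(\{g+1/n>t\})$. Integrating over
  $t$ gives $\int f\,d\mu\leq\int g\,d\nu+1/n$. The other inequality follows
  by considering $-h$.
\end{proof}

By Corollary~\ref{corl:bernstein} and Theorem~\ref{thm:gap}, the duality
spaces form a class strictly between the perfect spaces and all probability
spaces. Corollary~\ref{corl:criterion} characterizes the \emph{pairs} of
spaces for which duality holds. We do not have an intrinsic description of the
duality spaces themselves, and in particular we do not know whether they are
all nearly perfect.

\end{document}
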